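\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hm}{{\mathcal H}}
\newcommand{\jac}{{\mathbf J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\MOD}{mod}

\begin{document}

\title[Uniformization by circle packings]{Quasiconformal uniformization of metric surfaces by circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a compact, orientable, locally geodesic metric surface with non-empty boundary and finite Hausdorff $2$-measure has a monotone parametrization satisfying the modulus inequality with the optimal constant $4/\pi$. An almost optimal cover of the surface is turned into a triangulation with weighted vertices, and the parametrization is obtained as a limit of the associated circle packings. No polyhedral approximation or Plateau problem is needed, and the boundary is not required to be rectifiable.
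\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of main result}
By the theorem of Koebe and Poincar\'e, a Riemannian surface can be parametrized conformally by a model of constant curvature. Non-smooth uniformization asks how much of this survives when the surface carries nothing but a distance function. Bonk and Kleiner \cite{BK02} found quasisymmetric parametrizations of Ahlfors $2$-regular, linearly locally connected spheres. Rajala \cite{Raj17} then characterized the metric planes of locally finite area that are quasiconformal to a Euclidean domain.

Finite area alone does not give a quasiconformal homeomorphism. One asks instead for a continuous surjection $u\colon M\to X$ from a Riemannian surface that is \emph{monotone}, in the sense that its fibers are connected, and satisfies
\begin{equation}\label{eq:mod}
\MOD(\Gamma)\le K\cdot\MOD(u\circ\Gamma)
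\end{equation}
for all curve families $\Gamma$ in $M$. Here $\MOD$ is the conformal modulus, see Section~\ref{sec:mod}. Below, a \emph{smooth surface} is a compact, connected, oriented smooth $2$-manifold, which may have boundary.

Two constructions of such maps are known. Ntalampekos and Romney \cite{NR23,NR22} cut $X$ into geodesic triangles, building on \cite{CR22}, replace each triangle by a polyhedral disc of controlled area, and uniformize the resulting surfaces. Their final result covers all metric surfaces of locally finite area. Meier and Wenger \cite{MW21} treat locally geodesic discs by constructing a Sobolev filling, solving the Plateau problem, and proving that the solution is continuous and, by \cite{LW20}, monotone. Meier \cite{Mei22} extended this method to higher topology, using relative homotopy classes of Sobolev maps. Meier, Vikman and Wenger \cite{MVW25} later shortened the passage to higher topology, taking the case of discs as their input.

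We give a third construction, which proves the following.

\begin{thm}\label{thm:main}
Suppose that $X$ is a locally geodesic metric space with $\hm^2(X)<\infty$, homeomorphic to a smooth surface $M$ with $\partial M\neq\emptyset$. Then, for some Riemannian metric $g$ on $M$, there is a continuous monotone surjection $u\colon (M,g)\to X$ satisfying \eqref{eq:mod} with $K=\frac4\pi$ for every curve family $\Gamma$ in $M$.
\end{thm}

One can take $g$ to have constant curvature and geodesic boundary. The constant cannot be lowered \cite[Example~2.2]{Raj17}. Theorem~\ref{thm:main} is \cite[Theorem~1.1]{Mei22} without the hypothesis that $\partial X$ be rectifiable. The statement is also contained in \cite[Theorem~1.3]{NR22}, so it is the proof that is new. We do not recover the non-geodesic case of \cite{NR22}.

Both earlier constructions have to fill curves of $X$ by discs of controlled area. We avoid this step. The definition of $\hm^2$ already cuts $X$ into pieces whose diameters have bounded square sum. Once the pieces are connected, the circle packing theorem replaces them by round discs. Their shapes, their perimeters and the numbers of their neighbours then play no role.

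Several ideas are borrowed. Circle packings were used for metric spheres in \cite{BK02}, with triangulations of bounded valence. Our estimate for packings is a variant of the length--area lemma of Rodin and Sullivan \cite{RS87}. Square-summable vertex weights appear in \cite{Can94,HS95}, and the separate treatment of large and small discs is familiar from \cite{Sch95}. Taking a limit of homeomorphisms and then correcting the conformal structure by John ellipses is the scheme of \cite{NR23}, and the correction goes back to \cite{Raj17}. Mumford's compactness theorem is used as in \cite{FW21,Mei22}. To our knowledge, the new points are Theorem~\ref{thm:weights} below and the observation that it suffices.

\subsection{Proof of main theorem}
Most of the work takes place on a closed surface. Throughout the paper, $Y$ is a geodesic metric space with $\hm^2(Y)<\infty$ that is homeomorphic to a closed orientable surface of genus at least two. The first step discretizes $Y$.

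\begin{thm}\label{thm:weights}
There are triangulations $T_n$ of $Y$ and positive functions $w_n$ on their vertex sets $V_n$ such that
\begin{enumerate}
\item[(i)] the mesh of $T_n$ and the maximum of $w_n$ tend to zero;
\item[(ii)] $d(v,v')\le w_n(v)+w_n(v')$ for all adjacent $v,v'\in V_n$;
\item[(iii)] for an absolute constant $C$ and every continuous $\psi\colon Y\to[0,\infty)$,
$$\limsup_{n\to\infty}\sum_{v\in V_n}\psi(v)\,w_n(v)^2\le C\int_Y\psi\,d\hm^2.$$
\end{enumerate}
\end{thm}

Let $u$ be a continuous map from a compact Riemannian surface $N$ to a compact metric space, and put $u_y:=d(y,u(\cdot))$. A \emph{gradient bound} of $u$ is a non-negative Borel function $\lambda\in L^2(N)$ such that each $u_y$ lies in $W^{1,2}(\interior N)$ and satisfies $|\nabla u_y|\le\lambda$ almost everywhere. We call $u$ \emph{$K$-controlled} if it has a gradient bound with
\begin{equation}\label{eq:control}
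\int_{u^{-1}(B)}\lambda^2\le K\cdot\hm^2(B)
\end{equation}
for all Borel sets $B$. This property is invariant under conformal changes of the metric of $N$, and it implies \eqref{eq:mod} by Lemma~\ref{lem:mod}. The circle packings of the $T_n$ lead to such a map.

\begin{thm}\label{thm:limit}
There are a closed hyperbolic surface $N$ and a uniform limit of homeomorphisms $u\colon N\to Y$ that is $K$-controlled for some $K<\infty$.
\end{thm}

A change of conformal structure then improves the constant.

\begin{thm}\label{thm:constant}
For $u\colon N\to Y$ as in Theorem~\ref{thm:limit}, there are a closed Riemannian surface $N'$ and a homeomorphism $\phi\colon N'\to N$ such that $u\circ\phi$ is $\frac4\pi$-controlled.
\end{thm}

Finally, parametrizations pass to subsurfaces.

\begin{thm}\label{thm:boundary}
Let $N$ be a closed Riemannian surface and $u\colon N\to Y$ a $K$-controlled uniform limit of homeomorphisms. Let $X\subset Y$ be homeomorphic to a smooth surface $M$ with $\partial M\ne\emptyset$. Then there are a Riemannian metric $g$ on $M$, of constant curvature and with geodesic boundary, and a $K$-controlled monotone surjection $(M,g)\to X$.
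\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The induced length metric of $X$ agrees with $d$ near every point. Passing to it changes neither the topology nor lengths nor $\hm^2$. Since $X$ is compact and connected, we may thus assume that $X$ is geodesic.

The double of a compact geodesic space along a non-empty closed set $A$ is again compact and geodesic, and it contains both copies isometrically. Here points $x,x'$ in different copies have distance $\min_{a\in A}(d(x,a)+d(a,x'))$. Double $X$ along three disjoint closed arcs in $\partial X$, and then double the result along its whole boundary. This gives a closed orientable geodesic surface $Y\supset X$ with
$$\hm^2(Y)\le4\hm^2(X)\qquad\text{and}\qquad\chi(Y)=2\,(2\chi(X)-3)\le-2.$$
Now apply Theorems~\ref{thm:limit}, \ref{thm:constant} and \ref{thm:boundary}, followed by Lemma~\ref{lem:mod}.
\end{proof}

Section~\ref{sec:prelims} states the standard results on which we rely. Theorems~\ref{thm:weights} to~\ref{thm:boundary} are proved, in this order, in Sections~\ref{sec:weights} to~\ref{sec:boundary}.

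\section{Preliminaries}\label{sec:prelims}

\subsection{Basic definitions and notations}
A metric space is \emph{geodesic} if any two points are joined by a curve whose length is their distance. It is \emph{locally geodesic} if each point has a neighbourhood any two points of which are so joined. We write $B(x,r)$ for open balls and $A^\delta$ for the closed $\delta$-neighbourhood of a set $A$. The measure $\hm^2$ is defined by the sums $\frac\pi4\sum_i(\diam E_i)^2$, and $|A|$ denotes Riemannian area. Triangulations are simplicial, and the \emph{mesh} is the largest diameter of a triangle. The letter $C$ denotes constants that may change from line to line. They depend only on $Y$ and on the surface $N$, once that has been chosen.

\subsection{Conformal modulus}\label{sec:mod}
A Borel function $\rho\geq0$ is \emph{admissible} for a curve family $\Gamma$ if its integral over each locally rectifiable member of $\Gamma$ is at least $1$. The infimum of $\int\rho^2\,d\hm^2$ over such $\rho$ is $\MOD(\Gamma)$. \emph{Almost every curve} means every curve outside a family of modulus zero.

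\begin{lem}\label{lem:mod}
Let $u$ be a $K$-controlled map on a compact Riemannian surface. Then $u$ maps almost every rectifiable curve to a rectifiable curve, and \eqref{eq:mod} holds for every $\Gamma$.
\end{lem}

\begin{proof}
Let $y$ range over a countable dense subset of the target. Reflecting in the boundary and mollifying, we approximate each $u_y$ by smooth functions, uniformly and in $W^{1,2}$. By Fuglede's lemma \cite[Chapter~5]{HKST15}, almost every locally rectifiable curve $\gamma$ satisfies
$$|u_y(\gamma(a))-u_y(\gamma(b))|\le\int_{\gamma|_{[a,b]}}\lambda<\infty$$
for all $a<b$ and all these $y$. The supremum over $y$ of the left side is $d(u(\gamma(a)),u(\gamma(b)))$. Hence $u\circ\gamma$ is rectifiable on compact intervals, and $\int_{u\circ\gamma}\rho\le\int_\gamma(\rho\circ u)\lambda$ for all Borel $\rho\ge0$. If $\rho$ is admissible for $u\circ\Gamma$, then $(\rho\circ u)\lambda$ is therefore admissible for $\Gamma$ minus a family of modulus zero. By \eqref{eq:control}, the integral of its square is at most $K\int\rho^2\,d\hm^2$.
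\end{proof}

\subsection{Metric space valued Sobolev maps}
For a seminorm $s$ on a Euclidean plane, put $\jac(s):=\pi/|\{s\le1\}|$ if $s$ is a norm and $\jac(s):=0$ otherwise. We use approximate metric differentiability and the area formula in the following form, see \cite{Kir94}, \cite{Kar07} and \cite[Section~4]{LW17}.

\begin{thm}\label{thm:area}
Let $N$ be a closed Riemannian surface and let $u\colon N\to Y$ be continuous with gradient bound $\lambda$. There are a Borel set $N_0\subset N$ of full measure and a measurable family of seminorms $s_z$ on $T_zN$ with the following properties. For each $y\in Y$, almost every $z$ satisfies
$$|(du_y)_z(\xi)|\le s_z(\xi)\le\lambda(z)|\xi|\qquad\text{for all }\xi\in T_zN.$$
For each Borel set $A\subset N_0$,
$$\int_A\jac(s_z)\,dz=\int_Y\#\big(A\cap u^{-1}(y)\big)\,d\hm^2(y).$$
\end{thm}

The unit ball of a norm $s$ on the plane contains a unique ellipse of largest area, its \emph{John ellipse}, which depends continuously on $s$. By John's theorem and the volume ratio bound \cite{Bal91}, the Euclidean norm $q$ with this ellipse as unit ball satisfies
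\begin{equation}\label{eq:john}
s\le q\le\sqrt2\,s,\qquad \jac(s)\le\jac(q)\le\tfrac4\pi\,\jac(s).
\end{equation}

\subsection{Topology of surfaces}\label{sec:top}
Cover $Y$ by finitely many small coordinate discs and apply the Schoenflies theorem. This shows that, for small $t$, every Jordan curve in $Y$ of diameter at most $t$ bounds a closed disc of diameter at most $\omega(t)$, where $\omega(t)\to0$ as $t\to0$. The other complementary component is not a disc, because $Y$ is not a sphere.

Under a continuous monotone surjection of compact metric spaces, connected sets have connected preimages. A subset of a surface is \emph{cellular} if it is the intersection of a sequence of closed discs, each containing the next in its interior. By Moore's theorem, a proper continuous surjection with cellular fibers between $2$-manifolds without boundary is a limit of homeomorphisms, see \cite[Section~25]{Dav07} or \cite[Theorem~A]{Sie72}.

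\begin{lem}\label{lem:monotone}
A uniform limit $u\colon N\to Y$ of homeomorphisms is a monotone surjection, and $u^{-1}(U)$ is homeomorphic to $U$ for every open $U\subset Y$.
\end{lem}

\begin{proof}
Write $\{y\}=\bigcap_k\Delta_k$ with closed discs $\Delta_{k+1}\subset\interior\Delta_k$. A homeomorphism $h_k$ close enough to $u$ satisfies
$$u^{-1}(\Delta_{k+1})\subset h_k^{-1}(\Delta_k)\subset u^{-1}(\interior\Delta_{k-1}).$$
The discs $h_k^{-1}(\Delta_k)$ with $k$ even show that $u^{-1}(y)$ is cellular, and in particular non-empty and connected. Apply Moore's theorem to $u\colon u^{-1}(U)\to U$.
\end{proof}

\subsection{Circle packings and hyperbolic surfaces}\label{sec:hyp}
The following is the Koebe--Andreev--Thurston theorem in higher genus, see \cite[Section~13.7]{Thu}, \cite{CdV91} or \cite[Theorem~4.3]{Ste05}. It is purely combinatorial and does not involve the metric of $Y$.

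\begin{thm}\label{thm:packing}
For every triangulation of $Y$ there are a closed hyperbolic surface $N$, a homeomorphism $h\colon N\to Y$ and embedded closed round discs $D_v\subset N$, one for each vertex $v$, with the following properties. The discs have disjoint interiors, $D_v$ is centered at $h^{-1}(v)$, and $h^{-1}(e)\subset D_v\cup D_{v'}$ for every edge $e=vv'$.
\end{thm}

We need two more facts about closed hyperbolic surfaces. By the collar theorem \cite[Theorem~4.1.1]{Bus10}, if the length $\ell$ of a simple closed geodesic $\alpha$ is below a universal constant, then the $2$-neighbourhood of $\alpha$ is an annulus of area $2\ell\sinh 2$, foliated by equidistant curves homotopic to $\alpha$. Mumford's theorem \cite{Mum71}, \cite[Theorem~4.4.1]{DHT10} concerns a sequence $N_n$ of fixed genus whose closed geodesics have lengths bounded away from zero. It provides a hyperbolic surface $N$ and, along a subsequence, $2$-biLipschitz diffeomorphisms $N\to N_n$.

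\section{Weighted triangulations}\label{sec:weights}

In this section we prove Theorem~\ref{thm:weights}. Consider a finite cover of $Y$ by balls $B(x_i,r_i)$, and put $\eta:=\min_i r_i$ and $r:=\max_i r_i$. We first replace the balls by disjoint trees. This is the only place where geodesics of $Y$ are used.

\begin{lem}\label{lem:trees}
There is a triangulation $T'$ of $Y$ of mesh less than $\eta$ whose $1$-skeleton contains disjoint trees $\tau_i\subset B(x_i,5r_i)$, indexed by some of the $i$, that together contain all vertices.
\end{lem}

\begin{proof}
Put $f_i(x):=d(x,x_i)-r_i$. Let $P_i$ be the set of points $x$ for which $i$ is the least index minimizing $f_i(x)$. These weighted Voronoi cells partition $Y$, and $P_i\subset B(x_i,r_i)$ because the balls cover $Y$. Along a geodesic from $x\in P_i$ to $x_i$, the function $f_i$ decreases at unit speed and no $f_j$ decreases faster. So this geodesic stays in $P_i$.

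Take a triangulation $T^0$ of mesh less than $\eta$. Join each of its vertices in $P_i$ to $x_i$ by a geodesic, and let $K_i\subset P_i$ be the union of these geodesics. The sets $K_i$ are compact, connected and pairwise disjoint; discard the empty ones. Let $T'$ be a subdivision of $T^0$ whose mesh is less than half the distance between any two $K_i$. Give the colour $i$ to the vertices of all triangles of $T'$ that meet $K_i$. No vertex receives two colours, every vertex of $T^0$ receives one, and each colour class spans a connected subgraph.

We extend the colouring in two stages. On each edge of $T^0$, the uncoloured vertices form runs of consecutive vertices. Give each run the colour of an adjacent vertex on that edge. After this, each component of the graph spanned by the uncoloured vertices lies in one open triangle of $T^0$. Give it the colour of an adjacent coloured vertex.

The classes are still connected, and each vertex of colour $i$ is within distance $3\eta$ of $K_i$. A spanning tree $\tau_i$ of this class lies within distance $4\eta\le4r_i$ of $K_i\subset B(x_i,r_i)$.
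\end{proof}

\begin{lem}\label{lem:triang}
If $r$ is small enough, then $Y$ has a triangulation $T$ of mesh at most $\omega(63r)$ whose vertices are points $v_i\in B(x_i,5r_i)$, indexed by some of the $i$, such that $d(v_i,v_j)\le11(r_i+r_j)$ for adjacent vertices.
\end{lem}

\begin{proof}
Thicken the trees $\tau_i$ to disjoint closed discs $U_i\subset B(x_i,5r_i)$. Collapse each $\tau_i$ to a point $v_i\in U_i$ by a continuous map $Y\to Y$ that preserves each $U_i$, is the identity outside these discs, and takes $Y\setminus\bigcup_i\tau_i$ homeomorphically onto $Y\setminus\bigcup_i\{v_i\}$. The remaining edges of $T'$ become the edges of an embedded graph $G$ with vertices $v_i$, possibly with loops and multiple edges. An edge of $G$ from $v_i$ to $v_j$ has diameter at most
$$10r_i+\eta+10r_j\le\min\{11(r_i+r_j),\,21r\}.$$
The faces of $G$ are the images of the open triangles of $T'$, so
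\begin{equation}\label{eq:faces}
\text{every face is an open disc with at most three sides.}
\end{equation}
Here an edge counts twice if the face lies on both of its sides.

Among the subgraphs of $G$ with property \eqref{eq:faces}, let $T$ be one with the fewest edges. Suppose that $T$ has a cycle of one or two edges. By Section~\ref{sec:top}, the cycle bounds a closed disc. Erase everything in the interior of this disc, as well as one edge $e$ of the cycle. The open disc merges along $e$ with the face on the other side of $e$. The result is again an open disc, which has lost the side $e$ and gained at most one side. This contradicts minimality, so $T$ has no loops or multiple edges.

As $Y$ is not a sphere, $T$ is neither a point nor a single edge. Hence every face is bounded by a cycle of three edges. By Section~\ref{sec:top}, the closure of the face is the unique disc bounded by this cycle, and it has diameter at most $\omega(63r)$. In particular, different faces have different vertex sets, so $T$ is a triangulation.
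\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Fix a large $n$. By the definition of $\hm^2$ and compactness, there are finitely many non-empty open sets $E_i$ covering $Y$ and numbers $r_i$ with
$$\diam E_i<r_i<\tfrac1n,\qquad\sum_i r_i^2<\tfrac4\pi\hm^2(Y)+\tfrac1n.$$
Choose $x_i\in E_i$, let $T_n$ be the triangulation that Lemma~\ref{lem:triang} gives for the balls $B(x_i,r_i)$, and put $w_n(v_i):=11r_i$. Then (i) and (ii) hold.

Let $\mu_n:=\sum_i r_i^2\delta_{x_i}$. If $F$ is a compact subset of an open set $U$, then for large $n$ the sets $E_i$ that meet $F$ lie in $U$. Since they cover $F$, we get $\liminf\mu_n(U)\ge\frac4\pi\hm^2(F)$, and so $\liminf\mu_n(U)\ge\frac4\pi\hm^2(U)$ by inner regularity. Also $\limsup\mu_n(Y)\le\frac4\pi\hm^2(Y)$. By the portmanteau theorem, $\mu_n\to\frac4\pi\hm^2$ weakly. This gives (iii), because $d(v_i,x_i)<5/n$.
\end{proof}

\section{Limits of circle packings}\label{sec:limit}

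We now prove Theorem~\ref{thm:limit}. Take $T_n$ and $w_n$ from Theorem~\ref{thm:weights}, and let $\varepsilon_n\to0$ be a bound for the mesh and the weights. Theorem~\ref{thm:packing} gives homeomorphisms $h_n\colon N_n\to Y$ and discs $D_v\subset N_n$, $v\in V_n$, whose radii we denote by $R_v$. Let $\nu_n$ be the measure on $N_n$ with mass $w_n(v)^2$ at the center of each $D_v$. We have $\nu_n(N_n)\le C$ by (iii), and $|N_n|=2\pi|\chi(Y)|$ by Gauss--Bonnet. The next estimate will be applied three times.

\begin{lem}\label{lem:la}
Let $I$ be a compact interval and $(\gamma_t)_{t\in I}$ a continuous family of curves in a compact set $A\subset N_n$ with $\dist(\gamma_s,\gamma_t)\ge|s-t|/4$. Then for every $\delta>0$,
\begin{equation}\label{eq:la}
\int_I\diam h_n(\gamma_t)\,dt\le C\sqrt{|A^\delta|\,\nu_n(A^\delta)}+C\big(|I|+\delta^{-1}\big)\varepsilon_n.
\end{equation}
\end{lem}

\begin{proof}
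We first show that every curve $\gamma$ in $N_n$ satisfies
\begin{equation}\label{eq:chain}
\diam h_n(\gamma)\le2\varepsilon_n+2\sum_{D_v\cap\gamma\ne\emptyset}w_n(v).
\end{equation}
Any two points of the connected set $h_n(\gamma)$ lie in the first and last member of a chain of distinct triangles of $T_n$ in which consecutive triangles share a point of $h_n(\gamma)$. Such a point is a common vertex or lies on a common edge. Hence it lies in $h_n(D_v)$ for a common vertex $v$. Successive vertices obtained in this way are equal or adjacent. Removing loops from this sequence of vertices and applying (ii) gives \eqref{eq:chain}.

The parameters $t$ for which $\gamma_t$ meets $D_v$ lie in an interval of length $8R_v$. By \eqref{eq:chain}, the left side of \eqref{eq:la} is therefore at most
$$2\varepsilon_n|I|+16\sum_{D_v\cap A\ne\emptyset}R_v\,w_n(v).$$
Recall that the discs have disjoint interiors and that $|D_v|\ge\pi R_v^2$. Those in the sum with $R_v\le\delta/2$ lie in $A^\delta$. By Cauchy--Schwarz they contribute at most $\sqrt{|A^\delta|\,\nu_n(A^\delta)}$ to it. The others contribute at most $\varepsilon_n\cdot\frac2\delta\sum_vR_v^2\le C\varepsilon_n/\delta$.
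\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Step 1: the surfaces do not degenerate.} Let $\alpha_n$ be a shortest closed geodesic of $N_n$; it is simple. Suppose that its length $\ell_n$ tends to zero along a subsequence. Apply Lemma~\ref{lem:la} with $\delta=1$ to the curves at distance $t\in[0,1]$ on one side of $\alpha_n$. By the collar theorem, one of them has an image of diameter at most $C\sqrt{\ell_n}+C\varepsilon_n$. This image is a non-contractible Jordan curve in $Y$, which contradicts Section~\ref{sec:top} for large $n$.

By Mumford's theorem, we may pass to a subsequence and identify each $N_n$ with a fixed hyperbolic surface $N$ by a $2$-biLipschitz diffeomorphism. From now on, distances and areas refer to $N$. With a larger $C$, inequality \eqref{eq:la} holds whenever $\dist(\gamma_s,\gamma_t)\ge|s-t|/2$.

\emph{Step 2: the maps $h_n$ are equicontinuous.} Let $a_0\le1$ be less than the injectivity radius of $N$, and put $a_j:=5^{-j}a_0$. Fix $m\in\mathbb N$, a point $z\in N$ and an index $n$. The annuli $\{a_j\le\dist(z,\cdot)\le4a_j\}$, $1\le j\le m$, are disjoint, so one of them has $\nu_n$-measure at most $C/m$. Its area is at most $Ca_j^2$. Apply \eqref{eq:la} with $\delta=a_j$ to the circles about $z$ of radius $t\in[2a_j,3a_j]$. One of these circles has an image of diameter at most $C/\sqrt m+C\varepsilon_n/a_m^2$.

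The homeomorphism $h_n$ maps the disc inside this circle onto the unique disc bounded by its image. For large $m$, and all $n$ beyond a bound depending only on $m$, we conclude that
$$\diam h_n(B(z,a_m))\le\omega\big(2C/\sqrt m\big)\qquad\text{for all }z\in N.$$
Each of the finitely many other $h_n$ is uniformly continuous, so equicontinuity follows.

Along a further subsequence, $h_n$ converges uniformly to a map $u$ and $\nu_n$ converges weakly to a finite measure $\nu$. For continuous $\psi\geq0$ we have $\int\psi\circ u\,d\nu=\lim\int\psi\circ h_n\,d\nu_n$. So (iii) gives
\begin{equation}\label{eq:push}
\nu(u^{-1}(B))\le C\,\hm^2(B)\qquad\text{for all Borel sets }B\subset Y.
\end{equation}

\emph{Step 3: the limit is controlled.} Work in a $2$-biLipschitz chart of $N$, and let $Q=Q(z,a)$ be the closed coordinate square with center $z$ and side $a$. Apply \eqref{eq:la} to the horizontal segments $\gamma_t$ crossing $Q$. Letting $n\to\infty$ and then $\delta\to0$, we get
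$$\int\diam u(\gamma_t)\,dt\le Ca\sqrt{\nu(Q)}.$$
The same holds for vertical segments.

Fix $y\in Y$, and let $f_a(z)$ be the mean of $u_y$ over $Q(z,a)$. Then $f_a$ is of class $C^1$. Its horizontal derivative is $a^{-2}$ times the integral over $t$ of the difference of the values of $u_y$ at the ends of $\gamma_t$, and likewise for the vertical derivative. Hence
$$|\nabla f_a(z)|^2\le C\,\frac{\nu(Q(z,a))}{a^2}.$$
By Fubini's theorem, the right side has integral at most $C\nu(N)$. Since $f_a\to u_y$ locally uniformly as $a\to0$, it follows that $u_y\in W^{1,2}(N)$. Now $\nabla f_a(z)$ is the mean of $\nabla u_y$ over $Q(z,a)$. Lebesgue's differentiation theorem gives $|\nabla u_y|^2\le C\theta$ almost everywhere, where $\theta$ is the density of the absolutely continuous part of $\nu$. Thus $\lambda:=\sqrt{C\theta}$ is a gradient bound of $u$, and \eqref{eq:control} for some $K$ follows from \eqref{eq:push}.
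\end{proof}

\section{The optimal constant}\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $\lambda$ satisfy \eqref{eq:control}, and take $s_z$ and $N_0$ from Theorem~\ref{thm:area}. For compact $A\subset N_0$,
$$\int_A\lambda^2\le K\hm^2(u(A))\le K\int_A\jac(s_z)\,dz.$$
Hence, almost everywhere,
\begin{equation}\label{eq:dil}
\max_{|\xi|=1}s_z(\xi)^2\le\lambda(z)^2\le K\jac(s_z).
\end{equation}

Cover $N$ by finitely many open coordinate squares. By Lemma~\ref{lem:mod}, almost all horizontal and vertical segments crossing them have rectifiable images. In each square choose a countable dense set of such segments in both directions, and let $S$ be their union. Then $\hm^2(u(S))=0$. Every point of $N$ has arbitrarily small neighbourhoods with boundary in $S$, so every connected set with more than one point meets $S$. Since $u$ is monotone by Lemma~\ref{lem:monotone}, its fibers over $Y\setminus u(S)$ are single points. The area formula now gives
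\begin{equation}\label{eq:mult}
\int_{u^{-1}(B)}\jac(s_z)\,dz\le\hm^2(B)\qquad\text{for all Borel sets }B\subset Y.
\end{equation}

By \eqref{eq:dil}, almost every $s_z$ is either zero or a norm. Put $q_z:=0$ in the first case, and let $q_z$ be the norm of the John ellipse of $s_z$ in the second. The ratio of the axes of this ellipse is $\max_{|\xi|=1}q_z(\xi)^2/\jac(q_z)$, which is at most $2K$ by \eqref{eq:john} and \eqref{eq:dil}. Complete this ellipse field by circles where $s_z=0$.

The measurable Riemann mapping theorem \cite[Chapter~5]{AIM09}, applied in conformal charts, gives a closed Riemann surface $N'$ and a quasiconformal homeomorphism $\phi\colon N'\to N$ whose differential almost everywhere takes circles to multiples of these ellipses. With respect to a conformal metric on $N'$, we thus have
$$q_{\phi(z)}(d\phi_z\,\xi)=\lambda'(z)\,|\xi|,\qquad\lambda'(z)^2=\jac(q_{\phi(z)})\,|\det d\phi_z|$$
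almost everywhere, for a Borel function $\lambda'\ge0$.

Quasiconformal maps preserve null sets and $W^{1,2}$, and they obey the chain rule and the change of variables formula \cite[Chapter~3]{AIM09}. Since $|du_y|\le s\le q$, we obtain $|\nabla(u_y\circ\phi)|\le\lambda'$ almost everywhere, for each $y$. Finally, by \eqref{eq:john} and \eqref{eq:mult},
\[
\int_{(u\circ\phi)^{-1}(B)}(\lambda')^2=\int_{u^{-1}(B)}\jac(q_z)\,dz\le\frac4\pi\,\hm^2(B).\qedhere
\]
\end{proof}

\section{Surfaces with boundary}\label{sec:boundary}

It remains to restrict $u$ to the part of $N$ that lies over $X$. The boundary extension below follows the usual length--area proof of Carath\'eodory's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The set $X^\circ:=X\setminus\partial X$ is open in $Y$ by invariance of domain. By Lemma~\ref{lem:monotone}, the Riemann surface $\Omega:=u^{-1}(X^\circ)$ is homeomorphic to $X^\circ$. Each of its finitely many ends has an annular neighbourhood, which we identify conformally with $\{a<|z|<1\}$, where $0\le a<1$ and $|z|\to a$ at the end. Adding the sets $\{|z|=a\}$ gives a compact bordered Riemann surface $\Sigma$ and a finite set $P\subset\interior\Sigma$ with $\Omega=\Sigma\setminus(\partial\Sigma\cup P)$.

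We claim that $u|_\Omega$ has a limit in $\partial X$ at every $\zeta\in\partial\Sigma\cup P$. In a conformal coordinate centered at $\zeta$, put
$$W_t:=\Omega\cap\{|z|<t\},\qquad\sigma_t:=\Omega\cap\{|z|=t\}.$$
For every small $t_0$, the circles or semicircles $\sigma_t$, $0<t<t_0$, form a family of infinite modulus. If all their images had length at least $\varepsilon>0$, then Lemma~\ref{lem:mod} would bound this modulus by $K\hm^2(Y)/\varepsilon^2$. So there are $t_k\to0$ with $\diam u(\sigma_{t_k})\to0$. As $u\colon\Omega\to X^\circ$ is proper, we may assume that the sets $u(\sigma_{t_k})$ converge to a point $x\in\partial X$.

Let $H$ be a small closed half-disc neighbourhood of $x$ in $X$. The set $X^\circ\setminus H$ is non-empty and connected, and hence so is its preimage. For large $k$, this preimage misses $\sigma_{t_k}$ and is not contained in $W_{t_k}$. Therefore it misses $W_{t_k}$, that is, $u(W_{t_k})\subset H$. This proves the claim.

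Thus $u|_\Omega$ extends to a continuous surjection $\bar u\colon\Sigma\to X$ with $\bar u^{-1}(\partial X)=\partial\Sigma\cup P$. Its fibers over $X^\circ$ are those of $u$. For $x\in\partial X$, let $H_k$ be half-disc neighbourhoods decreasing to $x$. Then, with closures taken in $\Sigma$,
$$\bar u^{-1}(x)=\bigcap_k\overline{u^{-1}(H_k\cap X^\circ)}.$$
This is a decreasing intersection of compact connected sets, so $\bar u$ is monotone.

The preimage under $\bar u$ of a component of $\partial X$ is therefore a connected subset of $\partial\Sigma\cup P$ with more than one point. It cannot contain a point of $P$, and so $P=\emptyset$. The compact surfaces $\Sigma$ and $M$ now have homeomorphic interiors, so they are diffeomorphic. Uniformizing the double of $\Sigma$ gives a conformal metric $g$ on $\Sigma$ of constant curvature with geodesic boundary. Since $\partial\Sigma$ has area zero and condition \eqref{eq:control} is conformally invariant, $\bar u$ is $K$-controlled with respect to $g$.
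\end{proof}

\end{document}
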